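\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Col}{\mathcal{C}}
\DeclareMathOperator{\pen}{\mathbf{pen}}
\DeclareMathOperator{\crit}{\mathbf{crit}}
\DeclareMathOperator{\h}{\mathbf{h}}
\DeclareMathOperator{\KL}{\mathbf{KL}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{A short proof of the oracle inequality for clustering and\\
variable selection in categorical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives an elementary proof of the oracle inequality of Bontemps
and Toussile for penalized maximum likelihood in multivariate multinomial
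mixtures. A weighted square root of the likelihood ratio is integrated over
the parameter set, and the integral is bounded from below on a small
homothetic copy of that set. No covering, entropy estimate or concentration
inequality is needed. The resulting statement is stronger than the original:
the penalty is explicit and free of the logarithm of the number of variables,
the leading constant is $1$, the remainder term disappears, and the number of
categories is unrestricted.
\end{abstract}

\section{Introduction}

This article concerns the choice of a mixture model for $n$ observations of
$L$ categorical variables. A model is specified by a number $K$ of clusters
and by the set $S$ of variables whose distribution may depend on the cluster.
\citet{BT} select the pair $(K,S)$ by penalized maximum likelihood. Their
main theorem bounds the Hellinger risk of the selected estimator, for every
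$n$ and every true distribution, in terms of the best trade-off between
Kullback--Leibler approximation error and penalty.

Their proof applies a general model selection theorem
\citep[Theorem~7.11]{Massart}, which itself rests on chaining and peeling. To
verify its hypotheses, they bound the bracketing entropies of simplices,
Hardy--Weinberg distributions, products and mixtures. They then estimate an
entropy integral and the solution of a fixed point equation. The same
methodology is used by \citet{MM} for Gaussian mixtures and by \citet{DL} for
categorical vectors of unequal lengths. We know of no other published proof
of the theorem.

A more elementary approach to penalized likelihood originates with
\citet{BC}. For a countable family of densities, a risk bound follows from
the Hellinger affinity and Jensen's inequality; this form of the argument is
due to Barron and Li \citep{Li} and is presented in \citet{BK}. Its
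extensions to continuous families \citep{BHLL,CB} require the construction of
a countable approximating family, together with code lengths for its members.
\citet{Zhang} allows a continuous prior instead, and obtains bounds for
estimators that are randomized with respect to that prior.

We show that, for the present models, the maximum likelihood estimator itself
can be treated without any approximating family. The probability of an
observation is a polynomial in the parameters with nonnegative coefficients.
Hence a short move of the parameter toward \emph{any} other parameter
preserves nearly all of every probability, even at the boundary of the
parameter set. The points reached by such moves form a homothetic copy of the
parameter set, whose volume is known exactly. This observation replaces all
of the entropy calculations.

The ingredients are not new. Besides the argument of Barron and Li in the
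integrated form of \citet{Zhang}, we use the homothety from the analysis of
universal portfolios by \citet{BlumKalai}; see also \citet{HAK}. Studying an
estimator through the prior mass of a set of comparable parameters is a
familiar PAC-Bayesian device \citep{Catoni}, and one-sided multiplicative
comparison of parameters also underlies the ratio covers of \citet{CLMQZ}.
The weights given to the models are those of \citet{BT}. Our contribution is
to combine these ideas into a short proof that relies on none of the cited
results.

Section~\ref{sec:models} recalls the models and the selection procedure.
Section~\ref{sec:main} states and proves the oracle inequality. Two brief
verifications are placed in the Appendix.

\section{Models and methods}\label{sec:models}

\subsection{Framework}

Fix integers $L\ge1$ and $A_1,\dots,A_L\ge2$. An observation is a vector
$x=(x^l)_{1\le l\le L}$ of one of two types:
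\begin{enumerate}
\item each $x^l$ is an element of $\{1,\dots,A_l\}$;
\item each $x^l$ is an unordered pair of elements of $\{1,\dots,A_l\}$, with
repetition allowed.
\end{enumerate}
We call these Case~1 and Case~2, and write $\X$ for the finite set of possible
observations. Let $\Ss_{r-1}$ be the simplex of probability vectors with $r$
coordinates. A vector $a\in\Ss_{A_l-1}$ defines a distribution $f_a$ for
$x^l$:
\[
\text{Case 1: } f_a(j)=a_j,\qquad
\text{Case 2: } f_a(\{j,j'\})=(2-\mathbf{1}_{j=j'})\,a_ja_{j'}.
\]

Let $\Col$ consist of $(1,\emptyset)$ and of all pairs $(K,S)$ with $K\ge2$
and $\emptyset\ne S\subset\{1,\dots,L\}$. For $m=(K,S)\in\Col$, a parameter
$\theta=(\pi,\alpha,\beta)$ in
\[
\Theta_m=\Ss_{K-1}\times\Big[\prod_{l\in S}\Ss_{A_l-1}\Big]^K
\times\prod_{l\notin S}\Ss_{A_l-1}
\]
defines the following distribution on $\X$:
\begin{equation}\label{eq:model}
P_{m,\theta}(x)=\Big[\sum_{k=1}^K\pi_k\prod_{l\in S}f_{\alpha_{k,l}}(x^l)\Big]
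\prod_{l\notin S}f_{\beta_l}(x^l).
\end{equation}
The set $\Theta_m$ is a convex polytope of dimension
\begin{equation}\label{eq:dim}
D_m=K-1+K\sum_{l\in S}(A_l-1)+\sum_{l\notin S}(A_l-1)\;\ge\;L+K-1.
\end{equation}

\subsection{Maximum likelihood estimation}

Let $X_1,\dots,X_n$, with $n\ge1$, be independent observations from an
arbitrary distribution $P_0$ on $\X$. The log-likelihood contrast is
\[
\gamma_n(P)=-\frac1n\sum_{i=1}^n\ln P(X_i)\in[0,+\infty].
\]
We only consider the finitely many samples of positive probability. Thus
$\gamma_n(P_0)$ is finite, and every real function of the sample is
integrable.

\citet{BT} restrict $K$ by the sample size and require the coordinates of
$\alpha$ and $\beta$ to be at least some threshold $\varepsilon$. To cover
these and any other restrictions, we fix an arbitrary nonempty subcollection
$\Col'\subset\Col$ and, for each $m\in\Col'$, an arbitrary nonempty set
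\[
\M_m\subset\{P_{m,\theta}:\theta\in\Theta_m\}.
\]
Given $\rho\ge0$, a $\rho$-MLE is an estimator $\widehat P_m\in\M_m$ such that
\[
\gamma_n(\widehat P_m)\le\inf_{Q\in\M_m}\gamma_n(Q)+\rho.
\]

\subsection{Model selection through penalization}

Given a penalty function $\pen_n:\Col'\to\mathbb{R}_+$ and a $\rho$-MLE in each
model, set
\[
\crit(m)=\gamma_n(\widehat P_m)+\pen_n(m).
\]
The final estimator is $\widehat P_{\widehat m}$, where $\widehat m$ is any
minimizer of $\crit$ over $\Col'$.

\section{Non-asymptotic risk bounds}\label{sec:main}

\subsection{Main result}

For distributions $P$ and $Q$ on $\X$, let
$\KL(P,Q)=\sum_xP(x)\ln(P(x)/Q(x))$ and
\[
\h^2(P,Q)=\sum_x\Big(\sqrt{P(x)}-\sqrt{Q(x)}\Big)^2
=2-2\sum_x\sqrt{P(x)Q(x)}.
\]
We write $\KL(P_0,\M_m)=\inf_{Q\in\M_m}\KL(P_0,Q)$.

\begin{thm}\label{thm:main}
In Case~1 or Case~2, suppose that
\begin{equation}\label{eq:pen}
\pen_n(m)\ge(4\ln n+10)\,\frac{D_m}{n}\qquad\text{for every }m\in\Col'.
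\end{equation}
Then a minimizer $\widehat m$ of $\crit$ exists and, for every $P_0$,
\begin{equation}\label{eq:oracle}
\E_{P_0}\big[\h^2(P_0,\widehat P_{\widehat m})\big]
\le\inf_{m\in\Col'}\big(\KL(P_0,\M_m)+\pen_n(m)\big)+\rho.
\end{equation}
\end{thm}

This contains Theorem~1 of \citet{BT}, with explicit values for its two
absolute constants.

\begin{cor}\label{cor:BT}
Let $\kappa=8$ and $C=1$. If, for every $m\in\Col'$,
\[
\pen_n(m)\ge\kappa\Bigg(5+\sqrt{\max\Big(\frac{\ln n+\ln L}{2},\;
\frac{\ln2}{2}+\ln L\Big)}\Bigg)^2\frac{D_m}{n},
\]
then $\widehat m$ exists and, for every $P_0$,
\[
\E_{P_0}\big[\h^2(P_0,\widehat P_{\widehat m})\big]
\le C\Big(\inf_{m\in\Col'}\big(\KL(P_0,\M_m)+\pen_n(m)\big)+\rho
+\frac{(3/4)^L}{n}\Big).
\]
\end{cor}

\begin{proof}
The coefficient of $D_m/n$ is at least $8(25+\frac12\ln n)\ge4\ln n+10$.
\end{proof}

Some comments are in order.
\begin{itemize}
\item The original theorem also assumes that $4\sqrt{L\max_lA_l}$ is at most
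$2^{L+1}-1$ in Case~1, and at most $2^{2L+1}-1$ in Case~2. This assumption is
not needed here.
\item The right side of \eqref{eq:oracle} cannot be multiplied by an absolute
constant smaller than $1$. In Case~1, take all $A_l=2$, let $P_0$ be the point
mass at some $x_0$, and use the models with threshold $\varepsilon\le1/2$.
Every candidate gives $x_0$ a mass at most $q=(1-\varepsilon)^L$, with equality
for one element of $\M_{(1,\emptyset)}$. The risk is therefore at least
$2(1-\sqrt q)$, while $\KL(P_0,\M_{(1,\emptyset)})=-\ln q$. Take $\rho=0$ and
equality in \eqref{eq:pen}, then let $n\to\infty$ and afterwards
$\varepsilon\to0$.
\item The penalty \eqref{eq:pen} has the shape of the $\mathbf{BIC}$ penalty,
with a larger constant. As with the original theorem, smaller penalties
obtained by slope heuristics are not covered.
\end{itemize}

\subsection{A general tool: the Hellinger affinity}

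For a distribution $P$ on $\X$, consider the amount by which its Hellinger
loss exceeds its empirical excess contrast:
\[
F(P)=\h^2(P_0,P)-\big(\gamma_n(P)-\gamma_n(P_0)\big)\in[-\infty,+\infty).
\]
The following classical calculation is the only place where independence is
used.

\begin{lem}\label{lem:affinity}
For every fixed distribution $P$ on $\X$, we have
$\E_{P_0}\big[e^{nF(P)/2}\big]\le1$.
\end{lem}

\begin{proof}
Let $u=\h^2(P_0,P)/2\in[0,1]$. Then
\begin{equation}\label{eq:product}
e^{nF(P)/2}=e^{nu}\prod_{i=1}^n\sqrt{\frac{P(X_i)}{P_0(X_i)}}.
\end{equation}
The $n$ factors are independent with mean $\sum_x\sqrt{P_0(x)P(x)}=1-u$, and
$e^{nu}(1-u)^n\le1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\nu_m$ be the uniform probability on $\Theta_m$, that is, its normalized
$D_m$-dimensional volume. The next result says that $F$ cannot be large at one
parameter without being almost as large on a set of known volume.

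\begin{prop}[Homothetic copies]\label{prop:copy}
For every $m\in\Col$ and $\theta\in\Theta_m$, there is a compact set
$B\subset\Theta_m$ with $\nu_m(B)=(n^2+1)^{-D_m}$ such that, for every sample,
\[
F(P_{m,\theta'})\ge F(P_{m,\theta})-\frac{7D_m}{n}
\qquad\text{for all }\theta'\in B.
\]
\end{prop}

We also need summable weights for the models.

\begin{lem}\label{lem:weights}
$\sum_{m\in\Col}2^{-D_m}\le1$.
\end{lem}

Both statements are proved in the Appendix. Define the random variable
\[
W=\sum_{m\in\Col}2^{-D_m}\int_{\Theta_m}e^{nF(P_{m,\theta})/2}\,
d\nu_m(\theta).
\]
By \eqref{eq:product}, each integrand is continuous, and positive in the
relative interior of $\Theta_m$, so $W>0$. Lemmas~\ref{lem:affinity}
and~\ref{lem:weights} give $\E_{P_0}[W]\le1$. Hence $W$ is finite, and
$\E_{P_0}[\ln W]\le0$ by Jensen's inequality.

Take any $m\in\Col$ and $\theta\in\Theta_m$. Keeping only the term $m$ in $W$,
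and only the set $B$ of Proposition~\ref{prop:copy} in its integral, we obtain
\[
W\ge(2n^2+2)^{-D_m}\exp\Big(\frac n2F(P_{m,\theta})-\frac72D_m\Big).
\]
Since $2\ln(2n^2+2)\le2\ln(4n^2)\le4\ln n+3$, it follows that
\begin{equation}\label{eq:uniform}
F(P_{m,\theta})\le(4\ln n+10)\frac{D_m}{n}+\frac2n\ln W
\end{equation}
for every sample, simultaneously for all $m$ and $\theta$.

By \eqref{eq:dim} and \eqref{eq:pen}, $\crit(K,S)\ge10K/n$. Only finitely many
models therefore have a criterion below any given real number, so $\widehat m$
exists.

Finally, fix $m\in\Col'$ and $Q\in\M_m$ with $\KL(P_0,Q)<\infty$; if there is
no such pair, \eqref{eq:oracle} is trivial. Apply \eqref{eq:uniform} to
$\widehat P_{\widehat m}$, and use \eqref{eq:pen} and then the definitions of
$\widehat m$ and $\widehat P_m$:
\begin{align*}
\h^2(P_0,\widehat P_{\widehat m})
&\le\crit(\widehat m)-\gamma_n(P_0)+\frac2n\ln W\\
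&\le\gamma_n(Q)-\gamma_n(P_0)+\pen_n(m)+\rho+\frac2n\ln W.
\end{align*}
The last line has expectation at most $\KL(P_0,Q)+\pen_n(m)+\rho$. Taking the
infimum over $Q$ and $m$ proves \eqref{eq:oracle}. \qed

\section{Conclusion}

The oracle inequality of \citet{BT} follows from one exponential moment and
the scaling of volume under a homothety. Only three features of the models
were used: the parameter sets are convex polytopes with nonnegative
coordinates, the probabilities are polynomials of degree at most $3D_m$ with
nonnegative coefficients, and the weights $2^{-D_m}$ have sum at most $1$.
This is why Cases~1 and~2 need no separate treatment. The argument does not
decide whether the factor $\ln n$ in the penalty is necessary.

\appendix

\section{Homothetic copies and model weights}

\begin{proof}[Proof of Proposition~\ref{prop:copy}]
Let $t=1/(n^2+1)$ and
\[
B=(1-t)\,\theta+t\,\Theta_m.
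\]
Then $B\subset\Theta_m$ by convexity, and $\nu_m(B)=t^{D_m}$ by the scaling of
volume.

Let $\theta'\in B$, and write $P=P_{m,\theta}$, $P'=P_{m,\theta'}$ and
$\delta=3D_m/n^2$. Coordinate by coordinate,
$\theta'\ge(1-t)\theta\ge e^{-1/n^2}\theta$. The expression \eqref{eq:model} is
a polynomial in these coordinates, with nonnegative coefficients and degree at
most $2L+1\le3D_m$. Therefore
\[
P'(x)\ge e^{-\delta}P(x)\qquad\text{for all }x\in\X.
\]
This gives both $\gamma_n(P')\le\gamma_n(P)+\delta$ and
$\h^2(P,P')\le2-2e^{-\delta/2}\le\delta$. By the Cauchy--Schwarz inequality,
\[
\h^2(P_0,P)-\h^2(P_0,P')
=2\sum_x\sqrt{P_0(x)}\Big(\sqrt{P'(x)}-\sqrt{P(x)}\Big)
\le2\h(P,P')\le2\sqrt\delta.
\]
Thus $F(P')\ge F(P)-\delta-2\sqrt\delta$. Since $n\ge1$ and $D_m\ge1$, we have
$\delta+2\sqrt\delta\le(3+2\sqrt3)D_m/n\le7D_m/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
There is one model with $K=1$, and there are $2^L-1$ models for each $K\ge2$.
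By \eqref{eq:dim},
\[
\sum_{m\in\Col}2^{-D_m}\le2^{-L}+(2^L-1)\,2^{-L}\sum_{K\ge2}2^{-(K-1)}=1.
\qedhere
\]
\end{proof}

\end{document}
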